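# Superlinear decay of the many-body Thouless parameter in the localized XXZ chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parameter $\mathcal G(L)$, the logarithm of a typical matrix element of a local operator in units of the level spacing, is a standard probe of the many-body localization (MBL) transition. It is believed to decrease linearly with the system size $L$ in the localized phase. We show that deep in the localized phase of the random-field XXZ chain it decreases much faster. Our hypothesis is that a typical long segment has a logarithmic light cone with a sufficiently large rate, as follows from local integrals of motion with a short localization length. We prove that $\mathcal G(L)\le -L^{3/2-\epsilon}$ for pairs of eigenstates in a narrow energy window, with $\epsilon\to0$ as the rate grows. We also bound the upper tail of the distribution of matrix elements. The mechanism is charge conservation: typical configurations are $L^{3/2}$ hops apart, and every eigenstate decays exponentially in a distance that counts hops. No assumption on level statistics is needed. The result is unconditional for lengths up to a power of the disorder strength, and at all lengths for chains with very broadly distributed bonds.

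## I. Introduction

The ability of an isolated quantum system to thermalize is reflected in its eigenstates. In an ergodic system, a local operator connects eigenstates of similar energy with an amplitude of order $\mathcal D^{-1/2}$, where $\mathcal D$ is the Hilbert space dimension. MBL systems instead possess local integrals of motion (LIOMs) [1,2], and information spreads through them only logarithmically in time [3].

Serbyn, Papić and Abanin [4] turned this contrast into a criterion for the transition. They compared a typical off-diagonal matrix element of a local operator $V$ with the level spacing $\delta$,

$$\mathcal G(L)=\big\langle \ln(|V_{nm}|/\delta)\big\rangle .\tag{1}$$

They argued that $\mathcal G$ grows linearly in the ergodic phase, while in the MBL phase

$$\mathcal G(L)\propto-\kappa L,\tag{2}$$

and they placed the transition at $\kappa=0$. Equation (2) was derived heuristically from LIOMs and compared with exact diagonalization of the random-field XXZ chain for $L\le16$. It also suggested an analogy with ultrametric random matrices.

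Later work described the matrix elements by multifractal spectra, that is, by powers of $\mathcal D$ [5,6]. The importance of avalanches and rare resonances was recognized [7,8], and a criterion based on the mean matrix element was proposed [9]. On the rigorous side, LIOMs have been constructed in rare nonresonant segments [10], and in long chains under an assumption of limited level attraction [11–13]. The locality estimates of these works bound a matrix element by at best $e^{-cL}$, since they charge only for the length over which two eigenstates differ. Superexponentially small matrix elements have been found in clean integrable models [14]. To our knowledge, no such bound was known for an interacting localized chain.

In this paper we show that Eq. (2) is incompatible with the LIOM picture deep in the MBL phase of the XXZ chain. The intuition is as follows. Two random half-filled configurations differ by about $\sqrt L$ particles on a typical arc of the ring. To turn one into the other, about $\sqrt L$ particles must cross each of $L$ bonds. If every hop has a cost, then $\ln|V_{nm}|\sim-L^{3/2}$.

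The LIOM expansion does not give this estimate, because a single term of range $L$ may move any amount of charge. We recover the cost per hop by applying an imaginary vector potential and controlling it scale by scale. Such potentials underlie the Combes–Thomas bound and the Hatano–Nelson model [15], and have served as numerical probes of MBL [16]. We also use the block decomposition of time evolution of Refs. [17], and the Wegner estimate and multiscale induction of single-particle localization theory [18].

The paper is organized as follows. Section II states the results. Section III proves localization of the eigenstates, and Section IV derives the statistics of matrix elements. Section V verifies the hypothesis in several settings and discusses the transition. Section VI summarizes the results and their limitations.

## II. Statistics of matrix elements and the scaling of $\mathcal G$

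### A. The model and the light cone

We consider the ring of Ref. [4],

$$H=\sum_{i=1}^L b_i+\sum_{i=1}^L h_i\sigma_i^z,\qquad b_i=\tfrac{J_\perp}{2}(\sigma^x_i\sigma^x_{i+1}+\sigma^y_i\sigma^y_{i+1})+\tfrac{J_z}{2}\sigma^z_i\sigma^z_{i+1},\tag{3}$$

with independent fields $h_i$ uniform in $[-W,W]$. We use units in which $W=1$ and assume $|J_\perp|+|J_z|/2\le1$. The couplings may also be i.i.d. from bond to bond, independently of the fields.

The particle number $\sum_i\hat n_i$, with $\hat n_i=(1+\sigma_i^z)/2$, is conserved. We take $L$ even and choose any eigenbasis $|n\rangle$ of the half-filled sector, whose dimension is $\mathcal D=\binom{L}{L/2}$. The operator $V$ acts on a fixed number $r$ of consecutive sites, and $\|V\|\le1$. Both perturbations studied in Ref. [4] are of this form.

For an interval $I$, let $H_I$ contain the terms supported in $I$. We call an interval of $\ell$ sites *$\mu$-insulating* if

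$$\big\|[e^{itH_I}Ae^{-itH_I},B]\big\|\le e^{-\mu\ell}\qquad\text{for all }|t|\le e^{\mu\ell},\tag{4}$$

whenever $A$ and $B$ have norm at most one and act on its two end sites. Let $p_\mu(\ell)$ be the probability that (4) fails. Our hypothesis is

$$(\mathrm H_\mu):\qquad p_\mu(\ell)\to0\quad\text{as }\ell\to\infty .$$

No rate of convergence is required, so rare thermal regions are allowed. LIOMs with localization length $\xi$ give $\mu$ of order $1/\xi$ (Section V A).

### B. MBL phase: matrix elements from charge conservation

**Theorem 1.** Let $1\le\beta<3/2$ and $0<\epsilon<3-2\beta$. There is a constant $\mu_0$, depending only on $\epsilon$, with the following property. If $(\mathrm H_\mu)$ holds with $\mu\ge\mu_0$, then with probability tending to one as $L\to\infty$,

$$\frac1{\mathcal D^2}\,\#\big\{(n,m):|V_{nm}|>e^{-L^\beta}\big\}\le\exp\big(-L^{3-2\beta-\epsilon}\big).\tag{5}$$

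To define the average in (1), let $\mathcal P$ be a set of pairs $(n,m)$, which may depend on the sample. We average over $\mathcal P$ and then over disorder. We take $\delta=1/\mathcal D$; any $\delta\ge e^{-CL}$ would do equally well.

**Corollary 1.** Let $0<a<1$ and $\beta<(3-a)/2$, and suppose that $|\mathcal P|\ge\mathcal D^2e^{-L^a}$ in every sample. If $(\mathrm H_\mu)$ holds with $\mu\ge\mu_0(a,\beta)$, then for all large $L$

$$\mathcal G(L)\le-L^{\beta}.\tag{6}$$

For example, take the $\mathcal D/L$ levels in the middle of the band and the shifted energies $E_n'=E_n+V_{nn}$ used in Ref. [4]. Let $\mathcal P$ consist of the pairs $n\ne m$ with $|E_n'-E_m'|\le\omega$. The energies lie in an interval of length $5L$. Dividing it into bins of width $\omega$ and using the Cauchy–Schwarz inequality gives

$$|\mathcal P|\ge\frac{(\mathcal D/L)^2}{\lceil 5L/\omega\rceil}-\mathcal D .$$

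Thus any $\beta<3/2$ is allowed if $\omega$ is a constant or an inverse power of $L$. The decay remains superlinear for windows as narrow as $\omega=\exp(-L^{a'})$, for any $a'<1$ and $\mu$ large enough. The case of strictly adjacent levels is discussed in Section IV C.

### C. MBL phase: eigenstates and the hopping distance

A *tilt* is an integer function $w$ on the ring with $|w_{i+1}-w_i|\le1$ on every bond. It defines the operator $X_w=\sum_iw_i\hat n_i$, which takes the value $X_w(s)$ on the configuration $s\in\{0,1\}^L$.

Given a set $\mathcal S$ of bonds, we call $w$ *admissible* if it changes only across bonds of $\mathcal S$. For configurations with equal particle number, set

$$d_{\mathcal S}(s,s')=\max_{w\ \rm admissible}\big[X_w(s)-X_w(s')\big].\tag{7}$$

This function is symmetric and obeys the triangle inequality. It is the earth mover's distance in its dual form, with only hops across $\mathcal S$ counted.

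**Theorem 2.** Let $0<\eta<1$ and $K=\lceil109^{1/\eta}\rceil$, and assume $(\mathrm H_\mu)$ with $\mu\ge90K$. With probability tending to one, there is a set $\mathcal S$ of at least $L^{1-\eta}$ bonds such that

$$|\psi(s)\psi(s')|\le\exp\big[L-L^{-\eta}d_{\mathcal S}(s,s')\big]\tag{8}$$

for every normalized eigenstate $\psi$ of definite particle number and all $s,s'$ in its sector. The same bound holds for $\sup_t|\langle s|e^{-itH}|s'\rangle|$.

All three statements are uniform in the following sense. Fix a function $\bar p(\ell)\to0$. The thresholds in $L$ and the convergence of the probabilities are then uniform over all chains with $p_\mu(\ell)\le\bar p(\ell)$ for $\ell\le L$.

## III. Localization of eigenstates from the light cone

In this Section we prove Theorem 2. We first pass from short cells to a longer region, for exponentially long times. We then extend the bound to infinite times, and iterate.

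### A. Tilted norms

Fix a tilt, write $X=X_w$, and define for $\gamma\ge0$

$$\|O\|_\gamma=\max_\pm\big\|e^{\pm\gamma X}Oe^{\mp\gamma X}\big\|.$$

This norm is submultiplicative and invariant under taking adjoints. The norm of $e^{zX}Oe^{-zX}$ depends only on $\mathrm{Re}\,z$, so the three-lines theorem gives

$$\|O\|_{\theta\gamma}\le\|O\|^{1-\theta}\|O\|_\gamma^{\theta},\qquad0\le\theta\le1.\tag{9}$$

A bond term changes $X$ by at most one, so $\|b_i\|_\gamma\le3$ for $\gamma\le1$.

Below, $I$ is an interval or the whole ring, with $N\ge10$ sites, so that $\|H_I\|\le2N$. We set $T=e^{6N}$. For a number-conserving operator on $I$, the tilted norm depends only on the restriction of $w$ to $I$, up to an additive constant. We therefore normalize $w$ to vanish on the first site of $I$. Then $X$, restricted to $I$, takes at most $N^2$ values, which span a range of at most $N^2$.

### B. Joining insulating cells

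**Lemma 1.** Divide $I$ into at least three consecutive $\mu$-insulating cells $B_j$, each with $|B_j|\ge2$ and $\mu|B_j|\ge30N$. Let $\gamma\le1$. Suppose that

$$\sup_t\|e^{-itH_B}\|_\gamma\le e^{|B|}$$

whenever $B$ is a cell or a union of two adjacent cells. Then $\|e^{-itH_I}\|_{\gamma/6}\le e^N$ for $0\le t\le T$.

*Proof.* Let $H_0=\sum_jH_{B_j}$, and let $v_j$ be the bond term joining $B_j$ to $B_{j+1}$. Define

$$v_j(t)=e^{itH_0}v_je^{-itH_0},\qquad Y_j(t)=e^{itH_{B_j}}e^{itH_{B_{j+1}}}e^{-itH_{B_j\cup B_{j+1}}},$$

so that $i\dot Y_j=v_j(t)Y_j$.

For $k\ne j$, the operators $v_k(t')$ and $v_j(t)$ commute unless they share a cell. In that case they share exactly one cell, and they attach to its opposite ends. Each bond term is a sum of products of Pauli matrices, with coefficients whose absolute values add up to at most one. Hence (4) gives $\|[v_k(t'),v_j(t)]\|\le e^{-30N}$ for $t,t'\in[0,T]$. It follows that

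$$\|[Y_k(t),v_j(t)]\|\le\int_0^t\|[v_k(t'),v_j(t)]\|\,dt'\le e^{-24N},$$

and for each $j$ this commutator is nonzero for at most two $k\neq j$.

Let $Y=Y_1Y_2\cdots$, and define $Z$ by $e^{-itH_I}=e^{-itH_0}YZ$. Then $Z(0)=1$ and $i\dot Z=\Gamma Z$, where

$$\Gamma=Y^{-1}\Big(\sum_jv_j(t)Y-i\dot Y\Big)=Y^{-1}\sum_j\big[v_j(t),\,Y_1\cdots Y_{j-1}\big]\,Y_jY_{j+1}\cdots .$$

The commutator bound gives $\|\Gamma\|\le2Ne^{-24N}$.

We also need a crude tilted bound. By hypothesis, $\|Y_j^{\pm1}\|_\gamma\le e^{2|B_j|+2|B_{j+1}|}$, and the product of these bounds over all $j$ is at most $e^{4N}$. Moreover, $\|v_j(t)\|_\gamma\le3e^{2N}$. Therefore $\|\Gamma\|_\gamma\le6Ne^{10N}$.

Interpolating between the two bounds by (9),

$$\|\Gamma\|_{\gamma/2}\le\sqrt{12}\,Ne^{-7N}\le1/T .$$

Grönwall's inequality now gives $\|Z\|_{\gamma/2}\le e$ for $t\le T$. The unitary $e^{-itH_0}Y$ has $\gamma$-norm at most $e^{5N}$, so its $\gamma/2$-norm is at most $e^{5N/2}$. Thus $\|e^{-itH_I}\|_{\gamma/2}\le e^{3N}$. Applying (9) with $\theta=1/3$ completes the proof. ∎

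### C. Absence of resonances that transport charge

We call $I$ *nonresonant* if the following holds for every normalized tilt on $I$ and every integer $c$. The compressions of $H_I$ to the subspaces $\{X\le c\}$ and $\{X>c\}$ have spectra at distance at least $e^{-3N}$.

This condition concerns only states with different charge distributions. For that reason it can be proved without any assumption on level attraction.

**Lemma 2.** The probability that $I$ is resonant is at most $N^4(0.6)^N$.

*Proof.* Fix the couplings, and fix $w$ and $c$ such that both subspaces are nonzero. Let $\lambda$ and $\lambda'$ be ordered eigenvalues, with fixed indices, of the lower and upper compression.

The shift $h\to h+uw$ adds $2uX$ and a constant to $H_I$. By the min-max principle, $\lambda'-\lambda$ increases in $u$ at a rate of at least two. On each line in the direction $w$, the condition $|\lambda'-\lambda|<e^{-3N}$ therefore confines $u$ to an interval of length at most $e^{-3N}$.

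The projection of the cube $[-1,1]^N$ along $w$ has area $2^{N-1}\|w\|_1/\|w\|_2$. Hence the condition has probability at most $e^{-3N}\|w\|_1/2\le N^2e^{-3N}$.

There are at most $3^N$ tilts, $N^2$ values of $c$ and $4^N$ pairs of indices. The claim follows from $12e^{-3}<0.6$. ∎

### D. From long times to eigenstates

**Lemma 3.** Let $I$ be nonresonant and $\gamma>0$, and suppose that $\|e^{-itH_I}\|_\gamma\le e^N$ for $0\le t\le T$. Then

$$\big\||\psi\rangle\langle\psi|\big\|_{\gamma/18}\le e^N,\qquad\sup_t\|e^{-itH_I}\|_{\gamma/18}\le e^N,$$

where $\psi$ is any normalized eigenstate of $H_I$ with definite particle number.

*Proof.* Let $E$ be the energy of $\psi$, and define the energy filter

$$F=\frac1T\int_0^Te^{-it(H_I-E)}dt .$$

It satisfies

$$F\psi=\psi,\qquad\|F\|\le1,\qquad\|F\|_\gamma\le e^N,\qquad\|(H_I-E)F\|\le2e^{-6N}.$$

Let $P_x$ project onto $X=x$, and set $R=7N/\gamma$. Applying the tilted bound with each sign gives

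$$\big\|\mathbf 1(|X-x|>R)\,FP_x\big\|\le2e^{N-\gamma R}=2e^{-6N}.\tag{10}$$

We call $x$ *active* if $\|FP_x\|\ge e^{-2N}$, and we first show that the active values lie close together. For an active $x$, choose a unit vector $\phi$ with $\|FP_x\phi\|\ge e^{-2N}$, and put $\chi=\mathbf 1(|X-x|\le R)FP_x\phi$. By (10),

$$\|\chi\|\ge\tfrac12e^{-2N},\qquad\|(H_I-E)\chi\|\le(2+8N)e^{-6N}<\tfrac12e^{-3N}\|\chi\| .$$

Thus the compression of $H_I$ to any subspace containing $\chi$ has an eigenvalue at distance less than $\frac12e^{-3N}$ from $E$. If $x$ and $x'>x+2R$ were both active, this would apply to both compressions with $c=\lfloor x+R\rfloor$. That contradicts nonresonance.

All active values therefore lie in an interval $[x_0-R,x_0+R]$. Let $\Pi$ be the spectral projection of $X$ on this interval. Then $\|F(1-\Pi)\|\le N^2e^{-2N}$ and $\|F(1-\Pi)\|_\gamma\le e^N$, so (9) gives

$$\|F(1-\Pi)\|_{\gamma/2}\le Ne^{-N/2}\le\tfrac12 .$$

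Now apply $Q=e^{\pm\gamma(X-x_0)/2}$ to the identity $\psi=F\Pi\psi+F(1-\Pi)\psi$. Since $\|F\|_{\gamma/2}\le e^{N/2}$ and $\|Q\Pi\|\le e^{7N/2}$, we find

$$\|Q\psi\|\le e^{4N}+\tfrac12\|Q\psi\| .$$

Hence $\|Q\psi\|\le2e^{4N}$ for both signs, and $\||\psi\rangle\langle\psi|\|_{\gamma/2}\le4e^{8N}$.

Summing over an eigenbasis gives $\|e^{-itH_I}\|_{\gamma/2}\le4\cdot2^Ne^{8N}\le e^{9N}$ for every $t$. Both claims follow from (9) with $\theta=1/9$. ∎

### E. Iteration over scales

Together, Lemmas 1 and 3 reproduce their input on a larger region, at the price of dividing $\gamma$ by $108$. This factor does not depend on the number of cells. Taking many cells per step therefore makes the total loss a small power of $L$.

*Cells and blocks.* The ring is the only cell of level 0. We divide each cell of level $k$ into $K$ cells of level $k+1$, its children, whose lengths differ by at most one. Cells of level $k$ then have length $\lfloor L/K^k\rfloor$ or $\lceil L/K^k\rceil$. We stop at the last level $k_*$ with $L/K^{k_*}\ge\ell_0$, where the integer $\ell_0\ge10$ is chosen below.

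A *block* of level $k$ is a cell of that level or a union of two adjacent ones. A block of level $k<k_*$ is *regular* if it is nonresonant and all its cells of level $k+1$ are $\mu$-insulating. Let $\mathcal S$ be the set of bonds that are internal to no irregular block.

*The induction.* Fix an admissible tilt and set $\gamma_k=108^{k-k_*}/(2K\ell_0)$. We claim that every block $I$ of level $k$ obeys

$$\sup_t\|e^{-itH_I}\|_{\gamma_k}\le e^{|I|}.\tag{11}$$

At level $k_*$ we have $|I|\le2K\ell_0$, and (11) follows from the trivial bound $e^{\gamma|I|^2}$.

Assume (11) at level $k+1$, and let $I$ have level $k$. If $I$ is irregular, then $w$ is constant on $I$, and the left side of (11) equals one. If $I$ is regular, its cells of level $k+1$ have length at least $|I|/(3K)$. Since $\mu\ge90K$, Lemma 1 applies, and Lemma 3 then gives (11).

If the ring itself is regular, the last step also gives $\||\psi\rangle\langle\psi|\|_{\gamma_0}\le e^L$. Taking the matrix element between $s$ and $s'$ and optimizing over $w$, we obtain

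$$|\psi(s)\psi(s')|\le\exp[L-\gamma_0d_{\mathcal S}(s,s')],$$

and likewise for the propagator. Since $K^{k_*}\le L$ and $\ln108/\ln K<\eta$, we have $\gamma_0\ge L^{-\eta}$ for large $L$.

*The size of $\mathcal S$.* Call a cell of level $k<k_*$ *sound* if the at most three blocks of that level containing it are regular. By $(\mathrm H_\mu)$ and Lemma 2, the probability that it is not sound is at most $\rho_k=\rho(\lfloor L/K^{k+1}\rfloor)$, for some nonincreasing function $\rho(\ell)\to0$. We choose $\ell_0$ so that $\rho(\ell_0)\le1/(4K^2)$.

Call every cell of level $k_*$ *rich*. A cell of level $k<k_*$ is rich if it is sound and all but at most five of its children are rich. By induction, richness depends only on the disorder in the cell and its two neighbours.

Among any six children, two are at least three positions apart in the cyclic order, and their richness is independent. Let $f_k$ be the largest probability that a cell of level $k$ is not rich. Then

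$$f_{k_*}=0,\qquad f_k\le\rho_k+K^2f_{k+1}^2 .$$

By induction $f_k\le1/(2K^2)$, and consequently $f_k\le\rho_k+f_{k+1}/2$. Thus $f_0\le\sum_{k<k_*}2^{-k}\rho_k$, which tends to zero as $L\to\infty$ by dominated convergence.

If the ring is rich, it is regular, and at least $(K/2)^{k_*}$ cells of level $k_*$ have only sound ancestors. The internal bonds of these cells belong to $\mathcal S$. For large $L$, therefore,

$$|\mathcal S|\ge2^{-k_*}L/(K\ell_0)\ge L^{1-\eta}.$$

The light cone entered only through $p_\mu(\ell)$ for $\ell\le L$, which gives the stated uniformity. This proves Theorem 2. ∎

## IV. From eigenstates to matrix elements

### A. Localization centers

The array $|\psi_n(s)|^2$, with $\psi_n(s)=\langle s|n\rangle$, is doubly stochastic. Its entries smaller than $\mathcal D^{-2}$ add up to less than one. The remaining entries of any $j$ rows must therefore meet at least $j$ columns. By Hall's marriage theorem, there is a bijection $n\mapsto s_n$ with $|\psi_n(s_n)|\ge1/\mathcal D$.

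Theorem 2 now gives

$$|\psi_n(s)|\le\mathcal D\exp[L-L^{-\eta}d_{\mathcal S}(s,s_n)].$$

If $V$ connects two half-filled configurations, they agree outside $r$ consecutive sites, so their distance is at most $r^2$. Expand $V_{nm}$ as a sum of $\mathcal D^2$ terms in the configuration basis. The triangle inequality and the bound $\mathcal D^4\le e^{2.8L}$ give, for large $L$ and all $n,m$,

$$|V_{nm}|\le\exp\big[5L-L^{-\eta}d_{\mathcal S}(s_n,s_m)\big].\tag{12}$$

### B. Distance between typical configurations

For half-filled $s,s'$, define the height $\Delta_i=\sum_{j\le i}(s_j-s'_j)$ on the bond $(i,i+1)$. Summation by parts gives

$$X_w(s)-X_w(s')=-\sum_i(w_{i+1}-w_i)\Delta_i .\tag{13}$$

Let $M\le L$ and $y$ be positive integers. We call the pair $(s,s')$ *exceptional* if some strip of $y$ consecutive integers contains $\Delta_i$ for at least $M$ bonds $i$. This notion does not depend on the disorder.

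**Lemma 4.** (a) If $(s,s')$ is not exceptional and $|\mathcal S|\ge3M$, then $d_{\mathcal S}(s,s')\ge My$.

(b) The fraction of exceptional pairs is at most

$$2(2L+1)(L+1)^2\exp\Big(-\frac{M^2}{1000\,y^2L}\Big).$$

*Proof.* (a) Order $3M$ bonds of $\mathcal S$ by their height. The middle $M$ heights do not fit in a strip. Hence each of the top $M$ heights exceeds each of the bottom $M$ by at least $y$. Let $w$ rise by one across each bottom bond and fall by one across each top bond. This defines an admissible tilt on the ring, and (13) is at least $My$.

(b) First let the entries of $s$ and $s'$ be independent fair bits. Then $\Delta_i$ is a lazy random walk. Its $j$-step transition probabilities are at most $4^{-j}\binom{2j}{j}\le j^{-1/2}$.

Fix a strip, and let $\mathcal N_k$ count the visits to it at times $1,\dots,k$. We use Khas'minskii's moment argument. From any starting point, the Markov property gives

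$$\mathbb E\binom{\mathcal N_k}{j}\le(2y\sqrt k)^j .$$

With $\lambda=1/(4y\sqrt k)$, the binomial expansion yields $\mathbb E(1+\lambda)^{\mathcal N_k}\le2$. Iterating over $\lceil L/k\rceil$ stretches of the walk, and using $\ln(1+\lambda)\ge\lambda/2$, we obtain

$$\mathbb P(\mathcal N_L\ge M)\le2\exp\Big(\frac Lk-\frac M{8y\sqrt k}\Big).$$

For $k=\lceil(16yL/M)^2\rceil$, the exponent is at most

$$\Big(\frac1{256}-\frac1{128\sqrt2}\Big)\frac{M^2}{y^2L}\le-\frac{M^2}{1000\,y^2L}.$$

It suffices to consider $2L+1$ strips. Conditioning both configurations on half filling costs a factor of at most $(L+1)^2$. ∎

### C. Scaling of $\mathcal G$

*Proof of Theorem 1.* Apply Theorem 2 with $\eta=\epsilon/7$, and take

$$M=\lfloor L^{1-\eta}/3\rfloor,\qquad y=\lceil24L^{\beta-1+2\eta}\rceil .$$

For large $L$ we have $L^{-\eta}My\ge6L^\beta$. By (12) and Lemma 4(a), $|V_{nm}|\le e^{-L^\beta}$ unless $(s_n,s_m)$ is exceptional.

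The labelling is a bijection, so Lemma 4(b) bounds the fraction of such pairs $(n,m)$. Since $M^2/(y^2L)$ is of order $L^{3-2\beta-6\eta}$, this fraction obeys (5) for large $L$. ∎

*Proof of Corollary 1.* Choose $\beta'$ with $\max(1,\beta)<\beta'<(3-a)/2$, and choose $0<\epsilon<3-2\beta'-a$. Let $L$ be large. By Theorem 1, with probability at least $1/2$, at least half of the pairs in $\mathcal P$ have $\ln|V_{nm}|\le-L^{\beta'}$. In all other cases $\ln|V_{nm}|\le0$. Hence

$$\mathcal G(L)\le-\tfrac14L^{\beta'}+L\ln2\le-L^\beta .\qquad∎$$

The numerical definition of $\mathcal G$ in Ref. [4] uses strictly adjacent levels $E'_n,E'_{n+1}$ and their actual gap. The same proof gives (6) for that quantity under two further conditions. On average, a fixed positive fraction of adjacent pairs must be non-exceptional, and the mean logarithm of the gap must be at least $-CL$. Both are expected when neighbouring levels have unrelated spatial structure, as is assumed in Ref. [4]. We have not proved them.

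The exponent $3/2$ is optimal at the level of the eigenstates. Take uniform $J_\perp\ne0$, and let $d$ be the least number of hops from $s$ to $s'$. Only shortest paths contribute to $\langle s'|H^d|s\rangle$, and they all have the same sign. Therefore

$$\sum_n|\psi_n(s)\psi_n(s')|\ge\big(|J_\perp|/2L\big)^d .$$

For typical pairs $d\le\sum_i|\Delta_i|=O(L^{3/2})$, so this matches (8) up to a factor $L^{O(\eta)}$ in the exponent. We do not have a corresponding lower bound on $|V_{nm}|$ itself.

## V. Local integrals of motion and dynamics at the transition

### A. The light cone from LIOMs

LIOMs are known to imply a logarithmic light cone [3,19]. We recall the argument in the form needed here. Suppose that a unitary $U$ on an interval of length $\ell$ has two properties, each up to a norm error $\zeta\le1$:

1. For $A$ on an end site with $\|A\|\le1$, the operator $U^\dagger AU$ is supported on the $\lfloor\ell/3\rfloor$ sites nearest that end.
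2. The operator $U^\dagger H_IU$ is a sum of diagonal terms, each acting on at most $\ell/3$ consecutive sites.

Without the errors, the terms of the Hamiltonian commute. An operator on the first third of the interval then never reaches the last third. Restoring the errors by Duhamel's formula bounds the commutator in (4) by $C(1+|t|)\zeta$, with an absolute constant $C$.

Thus $(\mathrm H_\mu)$ holds if $\zeta\le e^{-3\mu\ell}$ with probability tending to one. This is the LIOM picture with a short localization length. By Corollary 1, that picture gives $\mathcal G(L)/L\to-\infty$, in place of Eq. (2).

### B. Two unconditional cases

**Corollary 2.** The conclusions of Theorems 1 and 2 and of Corollary 1 hold, without hypothesis $(\mathrm H_\mu)$ and for all allowed exponents, in each of the following cases.

(a) The couplings are uniform and fixed in the original units, and $L\to\infty$ with $W\ge L^{b}$. Here $b$ is an absolute constant.

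(b) The disorder $W$ is fixed, and each $b_i$ is multiplied by an i.i.d. factor $\lambda_i\in(0,1]$ such that $x\,\mathbb P(\lambda_i\le e^{-x})\to\infty$ as $x\to\infty$.

*Proof.* (a) We use Theorem 1 of Ref. [10]. It concerns chains of $\ell$ sites with Hamiltonian

$$\sum_i\theta_i\sigma_i^z+\sum_ij_i\sigma_i^z\sigma^z_{i+1}+\sum_{I'}(g/2)^{|I'|}O_{I'} .$$

Here the $\theta_i$ are independent and uniform in $[0,1]$, the $j_i$ are bounded, and the $O_{I'}$ are Hermitian operators on intervals $I'$ with norm at most one.

The theorem provides constants $c,c'>0$ such that, for small $g$, the following holds with probability at least $\exp(-g^{c'}\ell)$. There is a diagonalizing unitary $U$ such that any operator $O$ on an interval obeys $U^\dagger OU=\sum_{k\ge0}O_k$. The term $O_k$ is supported within distance $k$ of that interval, and $\|O_k\|\le g^{ck}\|O\|$.

In our units, $(H_I+\sum_i\sigma_i^z)/2$ has this form. In the original units, its parameter is $g=(2|J_\perp|/W)^{1/2}$. The added term commutes with $H_I$ and only rotates $A$ in (4).

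Expand the end operators and each term of the Hamiltonian in this way. In the Hamiltonian, keep only the diagonal parts; this changes nothing in the sum and does not increase norms or supports. The two properties of Section V A then hold with $\zeta\le C\ell g^{c\ell/12}$ for $\ell\ge12$.

For any $\mu$ and sufficiently small $g$, it follows that $p_\mu(\ell)\le g^{c'}\ell$ for all $\ell\ge12$. With $b=5/c'$ and $L$ large, this is at most $1/\ell$ for $12\le\ell\le L$. The uniform versions of the results now apply.

(b) For any $\mu$, an interval of length $\ell$ contains a bond with $\lambda_i\le e^{-3\mu\ell}$ with probability tending to one. Removing that bond decouples the two ends. The commutator in (4) is therefore at most $4\lambda_i|t|$, and $(\mathrm H_\mu)$ holds. ∎

Case (a) is the Hamiltonian of Ref. [4] itself. At $W=L^b$, a linear law with the perturbative slope $\kappa\sim\ln W$ would give $\mathcal G\sim-L\ln L$, and this is excluded.

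Weak links as in case (b) are a known source of slow propagation [13,19]. They do not by themselves explain the exponent. For the tail $x^{-1}\ln x$, the product of all the $\lambda_i$ is typically only $\exp[-O(L\ln^2L)]$.

### C. Dynamics at the transition

Ref. [4] argued that a size-independent $\mathcal G$ goes together with logarithmic spreading. Corollary 1, applied with $a=1/2$ and $\beta=6/5$, proves a one-sided form of this statement from a much weaker premise.

**Corollary 3.** There is an absolute constant $\mu_*$ with the following property. Consider the chain (3) at fixed parameters, with $\mathcal G$ defined by the window $\omega=1$. Suppose that $\mathcal G(L)\ge-\kappa L$ for infinitely many $L$, with any finite $\kappa$. Then $\limsup_{\ell\to\infty}p_{\mu_*}(\ell)>0$.

Any finite slope, however steep, thus forces signals to cross a segment at least as efficiently as a logarithmic light cone of universal rate $\mu_*$. This occurs with nonvanishing probability, at arbitrarily large lengths.

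## VI. Summary

We have shown that a logarithmic light cone with a large rate, combined with charge conservation and random fields, makes typical matrix elements superexponentially small. The linear law for $\mathcal G$ is replaced by the bound $\mathcal G(L)\le-L^{3/2-\epsilon}$. Deep in the MBL phase there is then no finite slope $\kappa$. An ultrametric ensemble whose typical entries decay exponentially with their range cannot describe the matrix elements there. This does not conflict with multifractal scaling of positive moments [5,6], or with criteria based on the mean [9], since those can be dominated by rare pairs.

The results have limitations. For uniform bonds at fixed disorder they are conditional on $(\mathrm H_\mu)$; the existence of the MBL phase in that limit remains open. The threshold $\mu_0=e^{O(1/\epsilon)}$ is very large, so we make no claim about the vicinity of the transition or about numerically accessible sizes. Strictly adjacent levels require the additional conditions of Section IV C.

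Two further directions seem natural. The first is to remove $\epsilon$ and to find a matching lower bound on the matrix elements. The hop count suggests that $\ln|V_{nm}|/L^{3/2}$ has a limiting distribution given by the area of a Brownian bridge measured from its median. The second is to decide whether superlinear decay persists throughout the MBL phase. If it does, $\mathcal G(L)/L$ does not approach zero as the transition is approached from the localized side.
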